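\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newenvironment{custom}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\bar{\mathfrak g}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kc}{\mathcal C}
\newcommand{\kh}{\mathcal H}
\newcommand{\ko}{\mathcal O}
\newcommand{\IC}{\mathbb C}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\obs}{obs}
\DeclareMathOperator{\id}{id}

\title[Equations for the Kuranishi space]{Equations for the Kuranishi space of a complex parallelisable nilmanifold}
\author{Claude}
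\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rollenske's theorem that the Kuranishi space of a $\nu$-step complex parallelisable nilmanifold is defined by polynomials of degree at most $\nu$ and that, tori apart, it is singular unless the 2-step quotient of the Lie algebra is free. Both statements are read off from a presentation of the Lie algebra. The only analytic results quoted are the Hodge decomposition and Kuranishi's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex parallelisable nilmanifold is the quotient $X=\Gamma\backslash G$ of a simply connected complex nilpotent Lie group by a cocompact lattice. Such a manifold has trivial canonical bundle but is not K\"ahler unless it is a torus. It is therefore a good place to test which properties of Calabi--Yau manifolds depend on the K\"ahler condition.

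One of these properties concerns deformations. By a theorem of Kuranishi \cite{Kur62,Kur65}, the small deformations of a compact complex manifold $X$ are parametrised by an analytic germ $\Kur(X)\subset H^1(X,\Theta_X)$, which need not be reduced. This germ is smooth for Calabi--Yau manifolds, and Nakamura \cite{Nak} found the same for the Iwasawa manifold. Rollenske \cite{Rol} showed that smoothness is the exception among complex parallelisable nilmanifolds. His main results are the following, where $\g$ denotes the Lie algebra of $G$.

\begin{custom}{Theorem \ref{degree}}
For $\nu$-step nilpotent $\g$, the ideal of $\Kur(X)$ is generated by polynomials of degree at most $\nu$.
\end{custom}

\begin{custom}{Theorem \ref{quadratic}\,/\,Corollary \ref{twostep}}
Let $\g$ be non-abelian. All obstructions of degree $2$ vanish if and only if $\g/[\g,[\g,\g]]$ is a free $2$-step nilpotent Lie algebra; otherwise $\Kur(X)$ is singular. For $2$-step nilpotent $\g$, the germ $\Kur(X)$ is smooth exactly when $\g$ is free $2$-step nilpotent.
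\end{custom}

The proof in \cite{Rol} starts from Sakane's computation of the Dolbeault cohomology \cite{Sak}. It follows Kuranishi's power series along the descending central series, expands the quadratic term, and uses a filtration of $\Lambda^2\g^*$ to decide when this term is exact. Similar degree bounds for related deformation problems were later obtained in \cite{Kas,KP}.

We will deduce both theorems, in a few lines each, from one description of the ideal.

\begin{custom}{Theorem \ref{equations}}
Present the conjugate Lie algebra $\gb$ by $m=\dim \g/[\g,\g]$ generators and an ideal of relations $\fr$, as in Section \ref{setup}. Then $\Kur(X)$, with its possibly non-reduced structure, is the germ at $0\in\g^m$ defined by the equations $r(x_1,\dots,x_m)=0$, $r\in\fr$.
\end{custom}

The closest earlier work is that of Paulsen, Rollenske and Wehler \cite{PRW}, who characterise the smoothness of $\Kur(X)$ by an extension property for maps defined on generators. The use of homomorphisms and presentations in this problem should be credited to them, and the link between homomorphisms and the Maurer--Cartan equation goes back at least to Nijenhuis and Richardson \cite{NR}. Here we apply this point of view to the ideal of $\Kur(X)$, which carries the information on degrees, and we reach it by a direct route.

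That route is to show that every formal solution of Kuranishi's equations has constant coefficients. It rests on Lemma \ref{invariant}, a short inhomogeneous version of Kodaira's argument for computing $h^{0,1}(X)$ \cite[Theorem 3]{Nak}. As a result, the theorems above need neither Sakane's theorem nor any information on $H^2(X,\Theta_X)$, and no term of the power series has to be computed. The criterion of \cite{PRW} follows as well (Corollary \ref{pseudofree}).

Sections \ref{setup} and \ref{harmonic} contain one lemma each, and the theorems are proved in Section \ref{kuranishi}. In Section \ref{examples} we recover some examples of \cite{Rol} by hand, including a non-reduced one.

\section{Complex parallelisable nilmanifolds and invariant forms}\label{setup}

Let $X=\Gamma\backslash G$ be as above. Left-invariant tensors on $G$ descend to $X$, where we call them \emph{invariant}. We identify $\g$ with the space of invariant vector fields of type $(1,0)$. They are holomorphic and trivialise the tangent bundle $\Theta_X$. Their conjugates form the complex Lie algebra $\gb$, whose structure constants are conjugate to those of $\g$. Holomorphic vector fields commute with antiholomorphic ones, so
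\begin{equation}\label{commute}
[\g,\gb]=0.
\end{equation}
We write $\kc_0\g=\g$ and $\kc_{k+1}\g=[\kc_k\g,\g]$, and similarly for other Lie algebras. Thus $\g$ is $\nu$-step nilpotent if $\nu$ is minimal with $\kc_\nu\g=0$.

Fix a hermitian product on $\g$. It induces one on $\gb$ and an invariant metric on $X$. Let $e_1,\dots,e_m$ be a basis of the orthogonal complement of $\kc_1\gb$ in $\gb$. Since $\gb$ is nilpotent, these elements generate it, and we obtain a presentation
\begin{equation}\label{presentation}
\gb=\ff/\fr,\qquad a_i\mapsto e_i,
\end{equation}
where $\ff$ is the free complex Lie algebra on $a_1,\dots,a_m$. We have $\fr\subset\kc_1\ff$, because the $e_i$ are linearly independent modulo $\kc_1\gb$. An element $r\in\ff$ is a Lie polynomial, and $r(x)$ denotes its value on an $m$-tuple $x$ in any complex Lie algebra. The free 2-step nilpotent Lie algebra on $m$ generators is $\fb_m=\ff/\kc_2\ff$.

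Let $A^q=A^{0,q}(X)\otimes\g$ be the space of smooth $(0,q)$-forms with values in $\Theta_X$. The operator $\db$ and its adjoint $\db^*$ act on the first factor only. Together with the Schouten bracket, $\db$ makes $A^\bullet$ a differential graded Lie algebra. On $A^1$ the bracket is given by
\[
[\alpha\otimes u,\beta\otimes v]=\alpha\wedge\beta\otimes[u,v]+\alpha\wedge L_u\beta\otimes v+\beta\wedge L_v\alpha\otimes u .
\]
An invariant element of $A^1$ is the same as a complex linear map $\gb\to\g$.

\begin{lem}\label{hom}
If $\Phi\in A^1$ is invariant, then so is $[\Phi,\Phi]$, and for $Y,Z\in\gb$
\[
\bigl(\db\Phi+\tfrac12[\Phi,\Phi]\bigr)(Y,Z)=[\Phi Y,\Phi Z]-\Phi[Y,Z].
\]
\end{lem}

\begin{proof}
By \eqref{commute}, the Lie derivative of an invariant $(0,1)$-form along an element of $\g$ is zero. So only the first term of the Schouten bracket remains, and $[\Phi,\Phi](Y,Z)=2[\Phi Y,\Phi Z]$. For any $(0,1)$-form $\alpha$ we have
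\begin{equation}\label{dbar}
\db\alpha(Y,Z)=Y\alpha(Z)-Z\alpha(Y)-\alpha([Y,Z]),
\end{equation}
and the first two terms vanish if $\alpha$ is invariant.
\end{proof}

\section{Harmonic forms}\label{harmonic}

Let $Z_1,\dots,Z_n$ be an orthonormal basis of $\gb$. The group $G$ is unimodular, so invariant vector fields are divergence free. Integration by parts then gives
\begin{equation}\label{adjoint}
\db^*\alpha=-\sum_j\bar Z_j\,\alpha(Z_j)
\end{equation}
for every $(0,1)$-form $\alpha$. In particular, $\db^*$ kills all invariant $(0,1)$-forms.

\begin{lem}\label{invariant}
Let $\alpha$ be a $(0,1)$-form on $X$ such that $\db^*\alpha=0$ and $\db\alpha$ is invariant. Then $\alpha$ is invariant.
\end{lem}

\begin{proof}
We show by descending induction on $k$ that the function $f=\alpha(Z)$ is constant for all $Z\in\kc_k\gb$. For $k=\nu$ this is trivial. In the inductive step $\alpha([Z_j,Z])$ and $\db\alpha(Z_j,Z)$ are constant, so by \eqref{dbar} the functions $Z_jf$ and $Z\alpha(Z_j)$ differ by a constant. Using \eqref{adjoint} and \eqref{commute} we get
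\[
\db^*\db f=-\sum_j\bar Z_jZ_jf=-\sum_j\bar Z_jZ\,\alpha(Z_j)=Z(\db^*\alpha)=0.
\]
As $X$ is compact and connected, $\db f=0$ and $f$ is constant.
\end{proof}

Let $\kh^q\subset A^q$ be the space of harmonic forms and $H$ the orthogonal projection onto it. By Lemma \ref{invariant} all elements of $\kh^1$ are invariant. Hence, by \eqref{dbar} and \eqref{adjoint}, $\kh^1$ consists of the linear maps $\gb\to\g$ that vanish on $\kc_1\gb$. We identify
\[
H^1(X,\Theta_X)\cong\kh^1\cong\g^m,\qquad \mu\mapsto(\mu e_1,\dots,\mu e_m).
\]
The invariant forms that vanish on all the $e_i$ are orthogonal to $\kh^1$. Therefore
\begin{equation}\label{projection}
H\Phi=(\Phi e_1,\dots,\Phi e_m)\qquad\text{for invariant }\Phi\in A^1.
\end{equation}

\section{Kuranishi theory and relations}\label{kuranishi}

We first recall two facts that hold on every compact hermitian manifold. Let $\mathcal G$ be Green's operator and put $\delta=\db^*\mathcal G=\mathcal G\db^*$. The Hodge decomposition reads $\id=H+\db\delta+\delta\db$.

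\begin{theo}[\cite{Kur62,Kur65}]
Let $\Phi(x)$ be the unique power series in $x\in\kh^1$, with coefficients in $A^1$ and without constant term, that satisfies
\begin{equation}\label{series}
\Phi=x-\tfrac12\delta[\Phi,\Phi].
\end{equation}
It converges near $0$. The germ $\Kur(X)\subset(\kh^1,0)$ defined by the components of
\[
\obs(x)=H[\Phi(x),\Phi(x)]
\]
is the base of a semi-universal deformation of $X$.
\end{theo}

In \cite{Rol} the factor $\frac12$ is omitted, which only rescales $x$ and $\Phi$. Let $(\ko,\fm)$ be the local ring of convergent power series on $\kh^1$, and let $I\subset\fm^2$ be the ideal generated by the components of $\obs$. The \emph{obstructions of degree $2$} are the components of the quadratic term $H[x,x]$ of $\obs$. They all vanish if and only if $I\subset\fm^3$. Since the Zariski tangent space of $\Kur(X)$ is all of $\kh^1$, the germ is smooth if and only if $I=0$.

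To keep track of nilpotents we allow coefficients in the maximal ideal $\fs$ of an arbitrary local Artin $\IC$-algebra. An ideal $I\subset\fm$ is determined by its zeros in the spaces $\kh^1\otimes\fs$. Indeed, if an ideal $J$ vanishes on all these zeros, then the algebras $\ko/(I+\fm^k)$ show that $J\subset I+\fm^k$ for all $k$, so $J\subset I$ by Krull's intersection theorem.

For $x\in\kh^1\otimes\fs$, induction modulo the powers of $\fs$ shows that $\Phi(x)$ is the only solution of \eqref{series} in $A^1\otimes\fs$. The second fact is a standard part of Kuranishi's construction, and we include the usual proof.

\begin{lem}\label{slice}
An element $x\in\kh^1\otimes\fs$ satisfies $\obs(x)=0$ if and only if $x=H\Phi$ for some $\Phi\in A^1\otimes\fs$ with
\begin{equation}\label{MC}
\db\Phi+\tfrac12[\Phi,\Phi]=0,\qquad\db^*\Phi=0.
\end{equation}
\end{lem}

\begin{proof}
The Hodge decomposition of such a $\Phi$ is \eqref{series}. Hence $\Phi=\Phi(x)$ and $\obs(x)=-2H\db\Phi=0$.

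Conversely, $\Phi=\Phi(x)$ always satisfies $H\Phi=x$ and $\db^*\Phi=0$. Put $Q=\db\Phi+\frac12[\Phi,\Phi]$. If $\obs(x)=0$, then \eqref{series}, the Leibniz rule and the Jacobi identity give
\[
Q=\tfrac12(\id-\db\delta)[\Phi,\Phi]=\tfrac12\delta\db[\Phi,\Phi]=\delta[\db\Phi,\Phi]=\delta[Q,\Phi].
\]
By iteration $Q\in A^2\otimes\fs^k$ for all $k$, so $Q=0$.
\end{proof}

We return to the nilmanifold $X$ and the presentation \eqref{presentation}.

\begin{theo}\label{equations}
The ideal $I$ of $\Kur(X)\subset(\g^m,0)$ is generated by the components of the polynomial maps
\[
\g^m\to\g,\qquad x\mapsto r(x)\qquad(r\in\fr).
\]
\end{theo}

\begin{proof}
Every solution $\Phi\in A^1\otimes\fs$ of \eqref{MC} is invariant. To see this, suppose that $\Phi$ is invariant modulo $\fs^k$, which is trivially true for $k=1$. Then $\db\Phi=-\frac12[\Phi,\Phi]$ is invariant modulo $\fs^{k+1}$. Lemma \ref{invariant}, applied to the components in a basis of $\g\otimes\fs/\fs^{k+1}$, shows that $\Phi$ is invariant modulo $\fs^{k+1}$.

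By Lemma \ref{hom} and \eqref{adjoint}, the solutions of \eqref{MC} are therefore exactly the Lie algebra homomorphisms $\gb\to\g\otimes\fs$. So by Lemma \ref{slice} and \eqref{projection}, a tuple $x\in(\g\otimes\fs)^m$ is a zero of $I$ if and only if $e_i\mapsto x_i$ extends to a homomorphism on $\gb=\ff/\fr$. This is the case if and only if $r(x)=0$ for all $r\in\fr$.
\end{proof}

Of course it suffices to let $r$ run through generators of the ideal $\fr$. We now write each relation as $r=r_2+r_3+\dotsb$, where $r_k$ is a linear combination of brackets of $k$ letters. The map $x\mapsto r_k(x)$ is homogeneous of degree $k$.

\begin{theo}\label{degree}
For $\nu$-step nilpotent $\g$, the ideal of $\Kur(X)$ is generated by polynomials of degree at most $\nu$.
\end{theo}

\begin{proof}
We have $r_k(x)\in\kc_{k-1}\g$, which is zero for $k>\nu$.
\end{proof}

\begin{theo}\label{quadratic}
Let $\g$ be non-abelian. All obstructions of degree $2$ vanish if and only if $\g/\kc_2\g$ is a free $2$-step nilpotent Lie algebra. Otherwise $\Kur(X)$ is singular.
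\end{theo}

\begin{proof}
By Theorem \ref{equations}, we have $I\subset\fm^3$ if and only if $r_2$ vanishes identically on $\g^m$ for every $r\in\fr$. Write $r_2=\sum_{i<j}c_{ij}[a_i,a_j]$ and choose $u,v\in\g$ with $[u,v]\neq0$. On the tuple with $x_i=u$, $x_j=v$ and all other entries zero, $r_2$ takes the value $c_{ij}[u,v]$. Hence $I\subset\fm^3$ if and only if $\fr\subset\kc_2\ff$, that is, if and only if the surjection
\[
\fb_m=\ff/\kc_2\ff\longrightarrow\ff/(\fr+\kc_2\ff)=\gb/\kc_2\gb
\]
is bijective. Equivalently, the target is free 2-step nilpotent: its abelianisation has dimension $m$, so if it is free it has the same dimension as $\fb_m$. Since $\fb_m$ has real structure constants, we may replace $\gb$ by $\g$ in this condition.

If the condition fails, then $I\neq0$ and $\Kur(X)$ is singular.
\end{proof}

Tori have to be excluded here, since for abelian $\g$ all the equations vanish.

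\begin{cor}\label{twostep}
For $2$-step nilpotent $\g$, the germ $\Kur(X)$ is smooth exactly when $\g\cong\fb_m$, where $m=h^{0,1}(X)$.
\end{cor}

\begin{proof}
Here $r(x)=r_2(x)$, so $I=0$ if and only if $I\subset\fm^3$, and Theorem \ref{quadratic} applies with $\kc_2\g=0$. The equality $m=h^{0,1}(X)$ follows from $H^{0,1}(X)\otimes\g\cong\kh^1\cong\g^m$.
\end{proof}

This proves the theorems stated in the introduction. We add two complements. Call $\g$ \emph{pseudo-free} if it has a minimal generating set such that every map from this set to $\g$ extends to an endomorphism of $\g$. This is one of the equivalent conditions in \cite[Section 2]{PRW}. All minimal generating sets then have this property, because an endomorphism taking one of them onto another is surjective, hence an automorphism.

\begin{cor}[{\cite[Theorem 1.1]{PRW}}]\label{pseudofree}
The germ $\Kur(X)$ is smooth if and only if $\g$ is pseudo-free and isomorphic to $\gb$.
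\end{cor}

\begin{proof}
By Theorem \ref{equations}, smoothness means that $e_i\mapsto x_i$ extends to a homomorphism $\gb\to\g$ for every $x\in\g^m$. If this holds, a generating tuple $x$ gives a surjection $\gb\to\g$, which is an isomorphism by dimension. Once $\gb\cong\g$, the extension property says precisely that $\g$ is pseudo-free.
\end{proof}

\begin{rem}
In \cite[Section 4]{Rol} the degree bound comes with the formula $\obs=\sum_{i+j\leq\nu}H[\Phi_i,\Phi_j]$, where $\Phi_k$ is the part of degree $k$ of $\Phi(x)$. We did not need it, but Rollenske's induction for it also works without Sakane's theorem. In an invariant frame, $\db$ is a combination of the identity and the $Z_j$ with constant matrix coefficients, so $\db^*$ has the same shape in the $\bar Z_j$. Both preserve the finite-dimensional space of invariant forms. The Laplacian is diagonalisable on this space, so $\mathcal G$ and $\delta$ preserve it too. As $\delta$ acts only on the form factor, \eqref{series} gives inductively $\Phi_k\in\gb^*\otimes\kc_{k-1}\g$ and $[\Phi_i,\Phi_j]\in\Lambda^2\gb^*\otimes\kc_{i+j-1}\g$. The last space is zero for $i+j>\nu$.
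\end{rem}

\section{Examples}\label{examples}

We describe $\g$ by the non-zero brackets of an orthonormal basis $X_1,\dots,X_n$. The structure constants will be rational, so $G$ has a lattice and $\gb\cong\g$. Put
\[
x_i=\sum_k t_i^kX_k,\qquad d_{ij}^{kl}=t_i^kt_j^l-t_i^lt_j^k .
\]
The results agree with those of \cite[Section 6]{Rol}.

\subsection{Quadratic equations}
Let $n=4$ and $[X_1,X_2]=X_4$. Then $m=3$, and $\fr$ is generated by $[a_1,a_3]$, $[a_2,a_3]$ and $\kc_2\ff$. Since $[x_i,x_3]=d_{i3}^{12}X_4$, we find $I=(d_{13}^{12},d_{23}^{12})$.

\subsection{Cubic equations and a non-reduced example}
Let $n\in\{4,5\}$ and $[X_1,X_k]=X_{k+1}$ for $2\leq k<n$. Then $m=2$, and $\fr$ is generated by $[a_2,[a_1,a_2]]$ and $\kc_{n-1}\ff$. The equations are the components of
\[
[x_2,[x_1,x_2]]=t_2^1\sum_{k=2}^{n-2}d_{12}^{1k}X_{k+2}.
\]
For $n=4$ we get the single cubic $t_2^1d_{12}^{12}$, so $\Kur(X)$ is singular although there is no obstruction of degree $2$.

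For $n=5$ we get $I=(t_2^1d_{12}^{12},\,t_2^1d_{12}^{13})$. The cubic
\[
p=t_2^1d_{12}^{23}=t_2^2d_{12}^{13}-t_2^3d_{12}^{12}
\]
is not a linear combination of the two generators, so $p\notin I$. Multiplying the two expressions for $p$ shows that $p^2\in I$. Hence $\Kur(X)$ is not reduced.

\end{document}
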